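\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LCA}{\mathrm{LCA}}
\newcommand{\congest}{\mathsf{CONGEST}}
\newcommand{\pc}[1]{\;\overset{\text{#1}}{\rule[0.5ex]{2.6em}{0.4pt}}\;}
\DeclareMathOperator{\poly}{poly}

\title{A Simpler Distributed $(5+\eps)$-Approximation for\\
Minimum-Weight Two-Edge-Connected Spanning Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum-weight $2$-edge-connected spanning subgraph (2-ECSS) problem asks for the cheapest subnetwork that survives the failure of any one edge. Dory and Ghaffari [2019] gave a deterministic $\congest$ algorithm that approximates it within $5+\eps$ in $O((D+\sqrt n)\log^2 n/\eps)$ rounds, which is optimal up to logarithmic factors for constant $\eps$. Their proof simulates and refines a layered primal-dual algorithm for set cover.

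In this paper, we give a short and elementary proof of their theorem. We cut the tree path of each non-tree edge into at most four pieces, discard most of the long pieces, and solve the remaining covering problem \emph{exactly} with one dynamic programming recurrence. The algorithm is also faster: it takes $O(D+\sqrt n\log n/\eps)$ rounds. It gives a $(4+\eps)$-approximation for weighted tree augmentation in the same time.
\end{abstract}

\section{Introduction and Related Work}

A minimum spanning tree (MST) is the cheapest way to keep a network connected, and the network can find one by itself in $O(D+\sqrt n\log^* n)$ rounds of the $\congest$ model~\cite{KP}. Here $n$ is the number of vertices and $D$ is the diameter. A tree, however, is disconnected by every edge failure. Asking for the cheapest subgraph that tolerates one failure leads to the 2-ECSS problem. This problem is NP-hard, so the goal is a good approximation in roughly the time needed for an MST.

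\subsection{Our Contribution, in the Context of Earlier Distributed Algorithms}

\paragraph{Distributed state-of-the-art:}
Censor-Hillel and Dory~\cite{CD} obtained a $3$-approximation whose running time is linear in the height of the MST, which may be $\Theta(n)$. Building on~\cite{DasSarma}, they also proved that any polynomial approximation requires $\widetilde\Omega(D+\sqrt n)$ rounds. Dory~\cite{Dory} nearly matched this bound with a randomized $O(\log n)$-approximation. Dory and Ghaffari~\cite{DG} then gave a deterministic constant approximation in $O((D+\sqrt n)\log^2 n/\eps)$ rounds. The ratio is $9+\eps$ in the conference version and $5+\eps$ in the main theorem of the full version. We know of no other proof of that theorem.

\paragraph{Our Result:}
We prove it by a simpler argument, which also improves the running time.

\begin{theorem}\label{thm:main}
For every $0<\eps\le 1$, weighted 2-ECSS can be approximated within a factor of $5+\eps$ by a deterministic $\congest$ algorithm in $O\big(D+\sqrt n\,\frac{\log n}{\eps}\big)$ rounds.
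\end{theorem}

The only results that we use without proof are the Kutten--Peleg MST algorithm and textbook pipelining. All local computations take polynomial time.

\subsection{Technical overview}

\paragraph{The Previous Approach:}
Like the works above, we compute an MST and then solve the \emph{tree augmentation problem} (TAP): choose cheap non-tree edges whose tree paths cover the tree. In~\cite{DG}, this is done by adapting a parallel set cover algorithm~\cite{Agarwal}. The tree is divided into $O(\log n)$ layers, and a forward phase raises dual variables layer by layer. A reverse-delete phase then prunes the solution through $O(\log^2 n)$ independent set computations in virtual graphs. The ratio $5+\eps$ needs a further case analysis and a cleaning phase. These steps run on top of a labeling scheme and routines that pass information between tree edges and the edges covering them. Our proof uses none of these components.

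\paragraph{Our Approach:}
We keep only the decomposition of the tree into shallow \emph{segments}, which are joined by $O(\sqrt n)$ paths called \emph{highways}~\cite{GP,Dory}. Three cuts split any tree path into at most four ancestor-descendant pieces. Each piece is either \emph{local}, meaning that it lies in one segment, or \emph{global}, meaning that it consists of whole highways. Paying for the pieces separately loses a factor of $4$.

At a further loss of $1+\eps/4$, only $O(\sqrt n\log n/\eps)$ global pieces matter, so all vertices can learn them. Moreover, a global piece covers either the whole highway of a segment or nothing in that segment. Hence a segment is summarized by \emph{two numbers}: the cost of covering it locally with its highway, and the cost without it. Given these numbers, every vertex can compute the best choice of global pieces on its own.

\subsection{Additional Related Work}

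\paragraph{Origins of the Ingredients:}
The segment decomposition is due to Ghaffari and Parter~\cite{GP}, and the deterministic construction that we reproduce is Dory's~\cite{Dory}. Cutting a path at its highest vertex is a classical step, used by Khuller and Thurimella~\cite{KT}. Our dynamic program is folklore, and Censor-Hillel and Dory~\cite{CD} already solve the same subproblem in a number of rounds linear in the height of the tree. Keeping one farthest-reaching edge per vertex and weight class is a technique from streaming algorithms for augmentation~\cite{JKMV,CJMV}; a related pruning appears in the online setting~\cite{NUW}.

\paragraph{Decomposing Tree Augmentation:}
Splitting paths in order to separate an instance into easier parts is common in centralized algorithms for TAP, see e.g.~\cite{Adj}. The distributed algorithm closest to ours in spirit is the $4$-approximation for \emph{unweighted} TAP in~\cite{CD}, which runs a greedy procedure inside fragments of the tree and on the tree of fragments. What we add is the combination of the four-piece cut with the two-number summary, which lets us optimize the two levels jointly in the presence of weights.

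\section{Preliminaries}

\paragraph{Model:}
The input is a $2$-edge-connected graph $G=(V,E)$, which is also the communication network. In each synchronous round, an edge carries $O(\log n)$ bits in each direction. A vertex starts with a unique $O(\log n)$-bit id and the weights of its edges, and must find out which of these edges are in the output. As in~\cite{Dory}, weights are integers in $\{0,\dots,W\}$ with $W=\poly(n)$; Section~\ref{sec:range} treats larger ranges. We first build a BFS tree of $G$ and make $n$ and $W$ known to all vertices, in $O(D)$ rounds.

\begin{fact}[Pipelining~\cite{Peleg}]\label{fact:pipe}
In a tree of diameter $h$, each of the following takes $O(h+k)$ rounds:
(a) delivering $k$ messages of $O(\log n)$ bits, held by arbitrary vertices, to all vertices;
(b) given at each vertex a vector with $k$ entries of $O(\log n)$ bits, delivering the coordinatewise minimum to all vertices.
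\end{fact}

\begin{fact}[Kutten and Peleg~\cite{KP}]\label{fact:mst}
In $O(D+\sqrt n\log^* n)$ rounds, one can deterministically compute an MST together with a partition of its vertices into $O(\sqrt n)$ subtrees of diameter $O(\sqrt n)$, called \emph{fragments}.
\end{fact}

\paragraph{Definitions:}
Let $T$ be a rooted spanning tree of $G$. We write $P_{u,v}$ for the path in $T$ between $u$ and $v$. Its highest vertex is the lowest common ancestor $\LCA(u,v)$. A path is \emph{vertical} if it joins a vertex, its \emph{bottom}, to a proper ancestor, its \emph{top}. A set of paths \emph{covers} the edges in its union.

An edge $\{u,v\}\in E\setminus T$ is called a \emph{link}, and it covers the edges of $P_{u,v}$. For a set $A$ of links, $T\cup A$ is $2$-edge-connected exactly when $A$ covers $T$. TAP asks for such a set of minimum weight, and we denote this weight by $\OPT$. The following reduction is standard.

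\begin{claim}\label{claim:reduce}
If $T$ is an MST and $A$ is an $\alpha$-approximation for TAP, then $T\cup A$ is an $(\alpha+1)$-approximation for 2-ECSS.
\end{claim}

\begin{proof}
Let $G^*$ be an optimal 2-ECSS. It contains a spanning tree, so $w(T)\le w(G^*)$. For each edge $t\in T$, at least two edges of $G^*$ join the two components of $T-t$. One of them is a link, and it covers $t$. Thus $\OPT\le w(G^*)$, and $w(T\cup A)\le(1+\alpha)\,w(G^*)$.
\end{proof}

\paragraph{Roadmap:}
Section~\ref{sec:alg} presents the algorithm for TAP and proves its approximation ratio. Section~\ref{sec:impl} gives the distributed implementation.

\section{The algorithm and its approximation ratio}\label{sec:alg}

\subsection{Decomposing the tree into segments}

We start from the following lemma of~\cite{Dory}, which we prove in Section~\ref{sec:mark} for completeness.

\begin{lemma}\label{lem:mark}
In $O(D+\sqrt n\log^* n)$ rounds, one can root a given spanning tree $T$ and \emph{mark} $O(\sqrt n)$ vertices, including the root, such that
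(i) the LCA of any two marked vertices is marked, and
(ii) every vertex other than the root has a marked proper ancestor within distance $h=O(\sqrt n)$.
\end{lemma}

Split every marked vertex into separate copies, one for each incident tree edge. The resulting components, viewed as subtrees of $T$, are the \emph{segments}. They partition the edges of $T$. An unmarked vertex lies in a single segment together with all of its tree edges, while a marked vertex has degree one in every segment that contains it.

It follows that the highest vertex $r_S$ of a segment $S$ is marked, and by (ii) the height of $S$ is at most $h$. Besides $r_S$, the segment has at most one marked vertex. Indeed, two such vertices would be leaves of $S$, and their LCA, which is marked by (i), would have two children in $S$. If the second marked vertex exists, we call it $d_S$ and call $H_S=P_{d_S,r_S}$ the \emph{highway} of $S$. Otherwise $S$ has no highway, and we set $H_S=\emptyset$.

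The \emph{skeleton} is the tree on the marked vertices with an edge $\{d_S,r_S\}$ for every highway. In it, the parent of a vertex is its nearest marked proper ancestor. A path of $T$ with both ends marked is a union of highways, and we identify it with the corresponding path of the skeleton.

\subsection{Cutting the links into pieces}

Consider a link $e=\{u,v\}$. Cut $P_{u,v}$ at $z=\LCA(u,v)$. If $P_{u,v}$ contains marked vertices, cut it also at the first one, $x$, and at the last one, $y$. The resulting subpaths with at least one edge are the \emph{pieces} of $e$. Each piece gets the full weight $w(e)$ and remembers its link. The pieces between $x$ and $y$ are \emph{global}, and all other pieces are \emph{local}. For example:
\[
u\pc{local}x\pc{global}z\pc{global}y\pc{local}v,
\qquad
u\pc{local}z\pc{local}x\pc{global}y\pc{local}v .
\]

\begin{claim}\label{claim:pieces}
A link has at most four pieces, and they are all vertical. A local piece lies in one segment, and this segment contains an endpoint of the link. A global piece has both ends marked.
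\end{claim}

\begin{proof}
There are at most three cuts, and one of them is at the highest vertex of the path. A local piece is contained in $P_{u,x}$ or $P_{y,v}$, or in $P_{u,v}$ if that path has no marked vertex. In each case the containing path ends at $u$ or $v$ and has no marked inner vertex, so it lies in one segment. The ends of a global piece are among $x,y,z$. If $z$ lies on $P_{x,y}$, then $z=\LCA(x,y)$, which is marked.
\end{proof}

\subsection{Keeping few global pieces}

Divide the weights into $O(\log n/\eps)$ \emph{classes}: the class $\{0\}$, and the intervals $[(1+\frac\eps4)^i,(1+\frac\eps4)^{i+1})$ for $i\ge0$. Group the global pieces by their bottom and their weight class. From each nonempty group, keep one piece whose top is highest, and call it the \emph{representative} of the group. There are $O(\sqrt n\log n/\eps)$ representatives.

\begin{lemma}\label{lem:exists}
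Some set $Q$ of local pieces and representatives covers $T$ and has $w(Q)\le(4+\eps)\OPT$.
\end{lemma}

\begin{proof}
The pieces of the links of an optimal solution cover $T$ and weigh at most $4\,\OPT$. Replace each global piece by the representative of its group. The representative has the same bottom and reaches at least as high, so it contains the piece. It is heavier by a factor of at most $1+\frac\eps4$.
\end{proof}

\subsection{Summarizing a segment by two numbers}

For a segment $S$, define
\begin{align*}
a_S&=\text{the minimum weight of a set of local pieces that covers } S,\\
b_S&=\text{the minimum weight of a set of local pieces that covers } S\setminus H_S .
\end{align*}
We have $b_S\le a_S$, and $a_S$ may be infinite. The number $b_S$ is finite, because the pieces cover $T$ and global pieces contain only highway edges.

The \emph{skeleton instance} asks for a minimum-weight cover of the skeleton by vertical paths of two kinds. The first kind are the representatives. The second are \emph{dummies}: for each highway $H_S$ with $a_S<\infty$, the dummy of $S$ is the single skeleton edge $\{d_S,r_S\}$, with weight $a_S-b_S$. This is the extra price of covering the highway locally.

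\paragraph{The algorithm.}
\begin{enumerate}
\item Compute the segments and the pieces.
\item In each segment $S$, compute $a_S$ and $b_S$, and sets of local pieces $A_S$ (if $a_S<\infty$) and $B_S$ that attain them.
\item Make the skeleton instance known to all vertices. They all compute the same optimal solution $C$.
\item Select the representatives in $C$. In each segment $S$, select $A_S$ if $C$ contains a dummy of $S$, and select $B_S$ otherwise. Output the links of the selected pieces.
\end{enumerate}

\begin{lemma}\label{lem:approx}
The output covers $T$ and has weight at most $(4+\eps)\OPT$.
\end{lemma}

\begin{proof}
Take $Q$ from Lemma~\ref{lem:exists}. Let $R$ be the set of representatives in $Q$, and let $U$ be the set of segments that have a highway not covered by $R$. Representatives are unions of highways, so $R$ covers no edge outside the highways and no edge of a segment in $U$. Hence the local pieces of $Q$ that lie in $S$ weigh at least $a_S$ if $S\in U$, and at least $b_S$ otherwise. In particular, every $S\in U$ has a dummy. These dummies together with $R$ cover the skeleton, so $C$ exists and
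\[
w(C)+\sum_S b_S\;\le\; w(R)+\sum_{S\in U}(a_S-b_S)+\sum_S b_S\;\le\; w(Q)\;\le\;(4+\eps)\OPT .
\]
The left-hand side is the total weight of the selected pieces, which is at least the weight of the output.

Both $A_S$ and $B_S$ cover $S\setminus H_S$. A highway $H_S$ is covered by a representative in $C$, or else its dummy is in $C$ and it is covered by $A_S$. So the selected pieces cover $T$, and therefore so do their links.
\end{proof}

\section{The implementation: full details and proofs}\label{sec:impl}

Segments share no edges, so computations inside different segments can run in parallel.

\subsection{Computing the segments}\label{sec:mark}

\begin{proof}[Proof of Lemma~\ref{lem:mark}]
Apply Fact~\ref{fact:mst} with weight $0$ on $T$ and weight $1$ on the links. This partitions $T$ into fragments, each of which takes its smallest id as its name. Let $r$ be the root of the BFS tree. Broadcast the name of the fragment of $r$, and the $O(\sqrt n)$ edges of $T$ between fragments along with the names of the fragments that they join. Each fragment now knows its vertex closest to $r$ in $T$, and orients its edges from there in $O(\sqrt n)$ rounds. This roots $T$ at $r$.

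Let $M_0$ consist of $r$ and the endpoints of the tree edges between fragments. Let $T_0$ be the union of the paths in $T$ from $M_0$ to $r$. Mark the vertices of $M_0$ and every vertex with at least two children in $T_0$. Since $T_0$ has at most $|M_0|$ leaves, at most $2|M_0|=O(\sqrt n)$ vertices are marked. The LCA of two marked vertices is one of them or has two children in $T_0$, which gives (i). The highest vertex of each fragment is marked, and so is its parent if it has one, which gives (ii).

To compute the marks, each vertex tells its parent whether it belongs to $T_0$. A vertex of $M_0$ answers at once. Any other vertex belongs to $T_0$ exactly when one of its children does, and all its children are in its own fragment. Thus all answers arrive within $O(\sqrt n)$ rounds.
\end{proof}

\subsection{Computing the pieces}

\begin{claim}\label{claim:learn}
In $O(D+\sqrt n)$ rounds, every vertex learns the skeleton, its depth in each of its segments, and the bottom and top of every piece of its incident links. For each such piece that is local, it also learns its segment and the depth of its top in that segment.
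\end{claim}

\begin{proof}
In each segment $S$, every vertex sends its id to its children and then forwards the ids that it receives from its parent. After $O(h)$ rounds, each vertex $u$ of $S$ knows $P_{u,r_S}$. Next $d_S$, if it exists, broadcasts $H_S$ inside $S$ and broadcasts the pair $(d_S,r_S)$ over the BFS tree. All vertices now know the skeleton. For an unmarked vertex $u$ in segment $S$ let $K_u=P_{u,r_S}\cup H_S$, and for a marked vertex $u$ let $K_u=\{u\}$. Each vertex $u$ sends $K_u$ to all its neighbors, in $O(h)$ rounds.

For a link $\{u,v\}$, the union of $K_u$, $K_v$ and all highways is a subtree of $T$ that contains $u$, $v$ and the root. It therefore contains $P_{u,v}$. Both $u$ and $v$ know this subtree, except that they see each highway outside $K_u\cup K_v$ as a single edge. The hidden vertices are unmarked, differ from $u$ and $v$, and have only one child in the subtree. So $P_{u,v}$ is not cut at any of them, and $u$ and $v$ can read off the required information.
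\end{proof}

\subsection{Covering a tree by vertical paths}

Steps 2 and 3 are instances of one problem: given a rooted tree $F$ and a family of vertical paths with nonnegative weights, find a minimum-weight subfamily that covers $F$. For a vertex $v$ of depth $k$ and for $0\le j<k$, let $c(v,j)$ be the minimum weight of a path in the family with bottom $v$ and with top at depth at most $j$. Throughout, a minimum over the empty set is $\infty$.

\begin{lemma}\label{lem:dp}
This problem can be solved in polynomial time. Suppose further that $F$ is a segment, that the weights are in $\{0,\dots,W\}$, and that each vertex $v$ knows $c(v,\cdot)$ and paths attaining these values. Then the problem can be solved in $O(h)$ rounds inside $F$: the root learns the optimal weight and, if it is finite, each vertex $v$ chooses at most one path with bottom $v$, so that the chosen paths form an optimal cover.
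\end{lemma}

\begin{proof}
Let $v$ have depth $k$, let $F_v$ be its subtree, and let $0\le j<k$. Define $f(v,j)$ as the minimum weight of a set of paths with bottoms in $F_v$ that covers $F_v$ and includes a path whose top has depth at most $j$. With $u$ and $u'$ ranging over the children of $v$, we have
\begin{equation}\label{eq:dp}
f(v,j)=\min\Big\{\,c(v,j)+\sum_{u}f(u,k),\;\;\min_{u}\Big(f(u,j)+\sum_{u'\ne u}f(u',k)\Big)\Big\}.
\end{equation}
To see this, note that only paths with bottom in $F_u$ can cover the edges of $F_u$ and the edge $\{u,v\}$, and that covering all these edges is exactly the requirement defining $f(u,k)$. The path that reaches depth at most $j$ has its bottom either at $v$ or in some $F_u$, and these cases give the two terms. For the same reason, the optimal weight is $\sum_u f(u,0)$, where $u$ ranges over the children of the root.

An optimal cover is recovered from the top down. The root passes the index $0$ to its children. A vertex $v$ that receives $j$ picks a term that attains the minimum in~\eqref{eq:dp}. If it is the first term, $v$ chooses the path attaining $c(v,j)$. It then passes to each child the index, $j$ or $k$, with which that child appears in the term. All of this takes polynomial time.

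In a segment, a vertex $v$ of depth $k$ sends $f(v,j)$ to its parent in round $2h-k-j$, which lies between $1$ and $2h$. It sends at most one value per round. The values $f(u,j)$ and $f(u,k)$ that it needs arrive earlier, in rounds $2h-k-j-1$ and $2h-2k-1$. By~\eqref{eq:dp}, every finite value is at most $nW$, so it fits in a message. The top-down pass takes $h$ more rounds.
\end{proof}

\subsection{Completing the proof}

\begin{theorem}\label{thm:tap}
For every $0<\eps\le1$, weighted TAP can be approximated within a factor of $4+\eps$ by a deterministic $\congest$ algorithm in $O\big(D+\sqrt n\,\frac{\log n}{\eps}\big)$ rounds.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:approx}, it remains to implement the four steps.

\textbf{Step 1} takes $O(D+\sqrt n\log^* n)$ rounds, by Lemma~\ref{lem:mark} and Claim~\ref{claim:learn}.

\textbf{Step 2.} Fix a segment $S$, with its local pieces as the family of paths. The bottom of a piece is never the highest vertex of its link's path, so it is an endpoint of the link or a marked vertex. Hence an unmarked vertex $v$ already knows all pieces with bottom $v$, and thus knows $c(v,\cdot)$. The only other possible bottom in $S$ is $d_S$. By Claims~\ref{claim:pieces} and~\ref{claim:learn}, every local piece in $S$ is known to some vertex of $S$. So one application of Fact~\ref{fact:pipe}(b) inside $S$, with at most $h$ coordinates, gives $d_S$ the values $c(d_S,\cdot)$ and links attaining them. Lemma~\ref{lem:dp} now yields $a_S$ and $A_S$. Running it again, with the highway (if any) added as an auxiliary path of weight $0$, yields $b_S$ and $B_S$. The step takes $O(\sqrt n)$ rounds.

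\textbf{Step 3.} Each vertex forms a vector with one coordinate per group, that is, per marked vertex and weight class. It describes each global piece of its incident links by the triple
\[
(\text{depth of the top in the skeleton},\ \text{weight},\ \text{link}),
\]
and writes in each coordinate its lexicographically smallest triple from that group, or $\infty$ if it has none. The coordinatewise minimum lists a representative of every nonempty group. By Fact~\ref{fact:pipe}(b) on the BFS tree, all vertices learn it in $O(D+\sqrt n\log n/\eps)$ rounds. The roots of the segments broadcast the $O(\sqrt n)$ dummies in $O(D+\sqrt n)$ rounds. Every vertex then computes $C$ by Lemma~\ref{lem:dp}, with the same tie-breaking and no communication.

\textbf{Step 4.} All vertices know $C$, so they know the selected representatives and which of $A_S$ and $B_S$ is used in their segments. A selected local piece is known to its bottom. This is an endpoint of its link or a vertex $d_S$, and $d_S$ broadcasts its one choice inside $S$ in $O(\sqrt n)$ rounds. Every output link is now known to one of its endpoints, which informs the other.
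\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute an MST by Fact~\ref{fact:mst}, augment it by Theorem~\ref{thm:tap}, and apply Claim~\ref{claim:reduce}.
\end{proof}

\subsubsection{A note on the range of the weights}\label{sec:range}

The number of iterations in~\cite{DG} does not depend on the magnitude of the weights. A standard scaling step gives the same generality here. Suppose that the weights come from any known set of $\poly(n)$ nonnegative numbers, such as the $O(\log n)$-bit floating point numbers. We may assume $\eps\ge n^{-2}$, as otherwise the whole graph can be collected in $O(1/\eps)$ rounds.

Let $\lambda$ be the least value such that the links of weight at most $\lambda$ cover $T$, so $\lambda\le\OPT\le n\lambda$. To test whether $\lambda\le\mu$, give weight $0$ to the links of weight at most $\mu$ and weight $1$ to the others, run the algorithm, and check whether the output has weight $0$. There are only two weight classes, so a test takes $O(D+\sqrt n)$ rounds once the segments are built. Binary search finds $\lambda$ with $O(\log n)$ tests.

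If $\lambda=0$, output all links of weight $0$. Otherwise, ignore the links heavier than $n\lambda$ and run the algorithm with the polynomially bounded weights $\lceil n\,w(e)/(\eps\lambda)\rceil$. Some optimal solution has fewer than $n$ links, so the rounding adds at most $\eps\lambda\le\eps\,\OPT$ to its weight, in the original scale. After dividing $\eps$ by a constant, we get the same ratios in $O((D+\sqrt n)\log n/\eps)$ rounds, which is still within the bound of~\cite{DG}.

\section{Discussion}

In this proof, each part of the ratio $5+\eps$ has a single source. The MST contributes $1$, the four pieces contribute $4$, and the weight classes contribute $\eps$. Cutting only at the LCA gives a $3$-approximation, but in time that depends on the height of the MST~\cite{CD}. It would be interesting to know whether the cost of the two other cuts can be avoided in near-optimal time.

Dory and Ghaffari also give a separate $O(\log n)$-approximation that is faster on networks with good low-congestion shortcuts, such as planar networks. Our algorithm relies on broadcasting the skeleton, so it does not speed up in that setting. A natural question is whether a similar approach can give a constant approximation there.

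\begin{thebibliography}{99}

\bibitem{Adj}
D.~Adjiashvili.
Beating approximation factor two for weighted tree augmentation with bounded costs.
In \emph{SODA}, 2017. arXiv:1607.03791.

\bibitem{Agarwal}
A.~Agarwal, V.~T. Chakaravarthy, A.~R. Choudhury, S.~Roy, and Y.~Sabharwal.
Set cover problems with small neighborhood covers.
\emph{Theory of Computing Systems}, 62, 2018.

\bibitem{CD}
K.~Censor-Hillel and M.~Dory.
Fast distributed approximation for TAP and 2-edge-connectivity.
In \emph{OPODIS}, 2017. arXiv:1711.03359.

\bibitem{CJMV}
C.~Chekuri, R.~Jain, S.~Mahabadi, and A.~Vakilian.
Streaming algorithms for network design.
arXiv:2503.00712, 2025.

\bibitem{DasSarma}
A.~Das Sarma, S.~Holzer, L.~Kor, A.~Korman, D.~Nanongkai, G.~Pandurangan, D.~Peleg, and R.~Wattenhofer.
Distributed verification and hardness of distributed approximation.
In \emph{STOC}, 2011.

\bibitem{Dory}
M.~Dory.
Distributed approximation of minimum $k$-edge-connected spanning subgraphs.
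In \emph{PODC}, pages 149--158, 2018. arXiv:1805.07764.

\bibitem{DG}
M.~Dory and M.~Ghaffari.
Improved distributed approximations for minimum-weight two-edge-connected spanning subgraph.
In \emph{PODC}, 2019. Full version: arXiv:1905.10833.

\bibitem{GP}
M.~Ghaffari and M.~Parter.
Near-optimal distributed algorithms for fault-tolerant tree structures.
In \emph{SPAA}, 2016.

\bibitem{JKMV}
C.~Jin, M.~Kapralov, S.~Mahabadi, and A.~Vakilian.
Streaming algorithms for connectivity augmentation.
arXiv:2402.10806, 2024.

\bibitem{KT}
S.~Khuller and R.~Thurimella.
Approximation algorithms for graph augmentation.
\emph{Journal of Algorithms}, 14(2):214--225, 1993.

\bibitem{KP}
S.~Kutten and D.~Peleg.
Fast distributed construction of small $k$-dominating sets and applications.
\emph{Journal of Algorithms}, 28(1):40--66, 1998.

\bibitem{NUW}
J.~Naor, S.~W. Umboh, and D.~P. Williamson.
Tight bounds for online weighted tree augmentation.
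\emph{Algorithmica}, 84(2):304--324, 2022.

\bibitem{Peleg}
D.~Peleg.
\emph{Distributed Computing: A Locality-Sensitive Approach}.
SIAM, 2000.

\end{thebibliography}

\end{document}
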